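\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\res}{\,\llcorner\,}
\numberwithin{equation}{section}

\begin{document}

\title{The Hadamard Formula for Equilibrium Envelopes\\ by First-Order Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_t=\{\rho<t\}$ be the parallel family of a domain $U$ in a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$, and let $u_t$ be the equilibrium envelope of $X\setminus U_t$. Ziyu Li proved that, if $\partial U$ is $C^{3,1}$ and strongly pseudoconvex, then the Monge--Amp\`ere energy $e(t)$ of $u_t$ is of class $C^{1,1/2}$ and
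\[
e'(t)=\frac1{n+1}\int_{\partial U_t}(-\partial_{\nu_t}u_t)^2\,d\sigma^{\mathrm{tot}}_{\rho,t},
\]
where $d\sigma^{\mathrm{tot}}_{\rho,t}$ is the normal trace of a weighted flux current. We give a short proof which uses no estimate for second derivatives of $u_t$. It applies to every domain with $C^{2,1}$ boundary, pseudoconvex or not, and shows that $e$ is of class $C^{1,1}$.

Comparing the envelopes through complex affine maps shows that the boundary slope exists and is Lipschitz. A monotonicity property of Bedford--Taylor products expresses all the boundary measures through this slope. Weak continuity of the mixed Monge--Amp\`ere measures then gives the formula.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 32W20; Secondary 32U15, 32Q15.

\medskip
\noindent\textbf{Key words and phrases.} equilibrium envelope; Monge--Amp\`ere energy; Hadamard formula; boundary measure; normal trace.

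\section{Introduction and the main results}

\subsection{Envelopes with a moving constraint}

An equilibrium envelope is determined by a weight and by the set on which the weight is imposed. Berman and Boucksom \cite{BB10} differentiated its Monge--Amp\`ere energy with respect to the weight and found the equilibrium measure. Time-dependent envelopes and their free boundaries were studied by Berman and Lu \cite{BL18}. Li \cite{Li26} recently kept the weight fixed and moved the boundary of the constraint set along its normals. The resulting variation formula is a pluripotential version of Hadamard's formula for the Dirichlet energy, in which the square of a normal derivative is integrated over the boundary; see \cite{HP05} for the classical theory.

The proof in \cite{Li26}, the only one known to us, rests on a uniform $C^{1,1}$ estimate up to the boundary for a degenerate Monge--Amp\`ere equation. That estimate is obtained by smoothing both the domain and the equation, and by adapting second-order estimates of B{\l}ocki, Chu and Dinew--Sroka \cite[Section~3 and Appendix~A]{Li26}. It places the flux currents in the class of bounded divergence-measure fields, and interpolation then gives the $1/2$-H\"older dependence of the normal derivative on $t$.

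\subsection{Hadamard's formula from first-order data}

Second derivatives of the envelope enter the formula only through a boundary trace, and this trace is a function of the normal derivative. We therefore study the normal derivative directly. There are two observations.

First, a complex affine map close to the identity carries one boundary point to a nearby one and matches the defining functions to first order. The remaining quadratic error can be absorbed by $\omega_0>0$. Thus each envelope supplies a local competitor for its neighbours. Comparison with translates goes back to Walsh \cite{Wa68} and Bedford--Taylor \cite{BT76}. Our version is a finite-difference relative of the tangential--normal estimate of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS85}, with a strict subsolution replacing pseudoconvexity as in Guan's work \cite{Gu98}.

Second, the mass that a Bedford--Taylor product puts on a hypersurface is monotone in a potential vanishing there. So each factor $\ddc u_t$ may be replaced by the slope times $\ddc$ of the truncated distance function. This is a local form of Demailly's comparison of boundary measures \cite[Section~3]{De87}.

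We take from \cite{Li26} the plan of localizing the finite-difference identity for the energy at the boundary. The explicit densities in Theorem~\ref{main:trace} also appear there, under the stronger hypotheses \cite[Section~4.4]{Li26}. For the equilibrium measure, a density of this shape was found earlier by Berman \cite{Be06} when the constraint set is pseudoconcave and satisfies a curvature compatibility condition.

\subsection{The parallel setting}

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$. We take $X$ connected, since components can be treated separately. The normalizations are
\[
\dc=\tfrac i2(\bar\partial-\partial),\qquad \omega_u=\omega_0+\ddc u,\qquad V=\int_X\omega_0^n .
\]
Distances, gradients and the Laplacian $\Delta=2\operatorname{tr}_{\omega_0}\ddc$ refer to the Riemannian metric of $\omega_0$.

\begin{assumption}\label{ass}
The open set $U\subset X$ lies on one side of its boundary $\Sigma$, which is a nonempty compact embedded hypersurface of class $C^{2,1}$.
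\end{assumption}

Fix a defining function $\rho\in C^{2,1}(X)$, negative on $U$, which equals the signed distance near $\Sigma$. Choose $\tau>0$ so small that
\begin{equation}\label{eq:tau}
\rho\text{ is the signed distance and }\ \tau|\Delta\rho|\le1\quad\text{on }\{|\rho|\le3\tau\}.
\end{equation}
Put $I=[-\tau,\tau]$ and $S=\{|\rho|\le\tau\}$, and write
\[
U_t=\{\rho<t\},\qquad \Sigma_t=\{\rho=t\},\qquad \Omega_t=X\setminus U_t,\qquad \nu_t=\nabla\rho|_{\Sigma_t}.
\]
The surface measure of $\Sigma_t$ is $dS_t$. For $y\in S$ and $0\le\delta\le\tau$, let $y_\delta$ be the point reached from $y$ by following $-\nabla\rho$ for time $\delta$. The envelopes and their energies are
\[
u_t=\bigl(\sup\{v\in\PSH(X,\omega_0):v\le0\text{ on }\Omega_t\}\bigr)^*,\qquad
e(t)=\frac1{(n+1)V}\sum_{k=0}^n\int_Xu_t\,\omega_{u_t}^k\wedge\omega_0^{n-k}.
\]

Let $\mathcal T$ be the real span of the closed positive $(n-1,n-1)$-currents on $X$. For $T\in\mathcal T$, both $J=\dc\rho\wedge T$ and $dJ=\ddc\rho\wedge T$ have measure coefficients.

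\begin{definition}
The \emph{interior outward trace} $\Tr_{\Sigma_t}J$ is the measure on $\Sigma_t$, if there is one, such that
\begin{equation}\label{eq:GG}
\int_{\Sigma_t}\varphi\,d(\Tr_{\Sigma_t}J)=\int_{U_t}\varphi\,dJ+\int_{U_t}d\varphi\wedge J,\qquad \varphi\in C^\infty(X).
\end{equation}
\end{definition}

This Gauss--Green identity is the one that characterizes the Anzellotti trace \cite{An83}, \cite[Section~2.5]{Li26}. It determines the measure uniquely, in terms of $J$ in $U_t$ near $\Sigma_t$. Hence
\[
d\sigma^{\mathrm{tot}}_{\rho,t}:=\Tr_{\Sigma_t}\Bigl(\frac1V\,\dc\rho\wedge\sum_{p=0}^{n-1}(p+1)\,\omega_{u_t}^p\wedge\omega_0^{n-1-p}\Bigr)
\]
is the same measure as in \cite{Li26}. We prove its existence directly. Constants $C$ may change from line to line and, unless stated otherwise, depend only on $(X,\omega_0,\rho,\tau)$.

\subsection{Main results}

Our goal is Theorem~\ref{main:hadamard}. It follows from three statements, the first of which replaces the Hessian estimate.

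\begin{mainresult}[Lipschitz boundary slope]\label{main:slope}
There is a Lipschitz function $q\ge0$ on $S$ such that
\[
u_t(y_\delta)/\delta\longrightarrow q(y)\qquad(\delta\downarrow0),
\]
uniformly in $t\in I$ and $y\in\Sigma_t$. In particular, the interior normal derivative exists at every point of $\Sigma_t$, and $-\partial_{\nu_t}u_t=q|_{\Sigma_t}$.
\end{mainresult}

The slope determines the traces and the boundary masses. For $0\le p\le n-1$ and $0\le k\le n$ set
\[
\sigma_{p,t}=\Tr_{\Sigma_t}\bigl(\dc\rho\wedge\omega_{u_t}^p\wedge\omega_0^{n-1-p}\bigr),\qquad
m_{k,t}=\bigl(\omega_{u_t}^k\wedge\omega_0^{n-k}\bigr)\res\Sigma_t,
\]
where $\llcorner$ denotes restriction of a measure. Define Lipschitz functions $a_p$ on $S$ by
\[
d\rho\wedge\dc\rho\wedge(\omega_0-q\,\ddc\rho)^p\wedge\omega_0^{n-1-p}=a_p\,\frac{\omega_0^n}{n!}.
\]

\begin{mainresult}[Traces and boundary masses]\label{main:trace}
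For every $t\in I$ the traces $\sigma_{p,t}$ exist, and
\[
\sigma_{p,t}=a_p\,dS_t\ge0,\qquad m_{k,t}=q\sum_{p<k}\sigma_{p,t}.
\]
Moreover, $C^{-1}dS_t\le d\sigma^{\mathrm{tot}}_{\rho,t}\le C\,dS_t$.
\end{mainresult}

The increment of the energy involves the measures $\mu^k_{s,t}=\omega_{u_t}^k\wedge\omega_{u_s}^{n-k}$. As $t\downarrow s$, their boundary mass is divided between the two hypersurfaces $\Sigma_s$ and $\Sigma_t$. The next result identifies the inner part.

\begin{mainresult}[One-sided limits of mixed measures]\label{main:mixed}
Let $-\tau\le s<\tau$ and $0\le k\le n$. As $t\downarrow s$,
\[
\mu^k_{s,t}(\{s<\rho<t\})\longrightarrow0,\qquad
\mu^k_{s,t}\res\overline{U_s}\rightharpoonup q\sum_{p=k}^{n-1}\sigma_{p,s}\quad\text{weakly on }X.
\]
\end{mainresult}

When we sum over $k$, the measure $\sigma_{p,s}$ is counted $p+1$ times. This accounts for the weights in the formula.

\begin{mainresult}[Hadamard formula]\label{main:hadamard}
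Under Assumption~\ref{ass}, $e\in C^{1,1}([-\tau,\tau])$ and
\[
e'(t)=\frac1{n+1}\int_{\Sigma_t}(-\partial_{\nu_t}u_t)^2\,d\sigma^{\mathrm{tot}}_{\rho,t},\qquad t\in[-\tau,\tau],
\]
with one-sided derivatives at $t=\pm\tau$. The measure $d\sigma^{\mathrm{tot}}_{\rho,t}$ is positive and comparable to $dS_t$, uniformly in $t$.
\end{mainresult}

This contains the main theorem of \cite{Li26} (Theorem~4 there). We neither use nor reprove the auxiliary Hessian bound \cite[Theorem~1]{Li26}. Beyond basic pluripotential theory, the only input is that the envelope of a Lipschitz function is Lipschitz \cite{DR16}. It takes the place of the gradient estimate that \cite{Li26} also imports.

\paragraph{Organization.} Section~\ref{sec:prelim} lists the known facts we need. Section~\ref{sec:slope} proves Theorem~\ref{main:slope}, Section~\ref{sec:flux} proves Theorem~\ref{main:trace}, and Section~\ref{sec:var} proves the remaining two theorems and gives an example. Appendix~\ref{app} recalls the short proof of the Lipschitz bound.

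\section{Preliminaries}\label{sec:prelim}

\subsection{The collar}

The normal exponential map of $\Sigma$ is a $C^{1,1}$ diffeomorphism onto a collar. By Gauss' lemma, the gradient of the signed distance is the velocity field of the normal geodesics, so it is $C^{1,1}$. Thus $\rho$ can be chosen as above. The flow of $\nabla\rho$ maps each level onto the others, is uniformly Lipschitz, and carries $dS_s$ to $(1+O(|t-s|))\,dS_t$. Consequently
\begin{equation}\label{eq:levels}
t\longmapsto\int_{\Sigma_t}f\,dS_t\quad\text{is continuous (resp.\ Lipschitz) on $I$ if $f$ is so on $S$.}
\end{equation}

\subsection{Pluripotential theory and energy}

We use the following standard facts; see \cite{BT76,BT82,GZ17}, and \cite{BB10} for (P4). A function is quasi-psh if it is $C\omega_0$-psh for some $C$.

\begin{itemize}
\item[(P1)] The set $\{v\in\PSH(X,\omega_0):\sup_Xv=0\}$ is bounded in $L^1(X)$.
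\item[(P2)] Let $v\in\PSH(X,\omega_0)$, and let $w$ be $\omega_0$-psh on an open set $G$, with $\limsup_{x\to\zeta}w(x)\le v(\zeta)$ for $\zeta\in\partial G$. Replacing $v$ by $\max(v,w)$ on $G$ gives an element of $\PSH(X,\omega_0)$. A bounded $\omega_0$-psh function $u$ which is maximal on an open set satisfies $\omega_u^n=0$ there.
\item[(P3)] If $a$ is continuous and $C\omega_0$-psh and $T$ is a closed positive current, set $\ddc a\wedge T=\ddc(aT)$. Then $(C\omega_0+\ddc a)\wedge T$ is closed and positive. The iterated products are local, multilinear and symmetric in the potentials. For fixed $C$, they converge weakly when the potentials converge uniformly.
\item[(P4)] The energy satisfies
$\displaystyle e(t)-e(s)=\frac1{(n+1)V}\sum_{k=0}^n\int_X(u_t-u_s)\,d\mu^k_{s,t}$, and each $\mu^k_{s,t}$ has mass $V$.
\end{itemize}

\subsection{Envelopes of Lipschitz obstacles}

For $f\in C(X)$, let $P(f)$ be the largest $\omega_0$-psh function below $f$. Since $P$ is monotone and commutes with adding constants, $\|P(f)-P(g)\|_\infty\le\|f-g\|_\infty$.

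\begin{theorem}[{Darvas--Rubinstein \cite[Theorem~2.5(i)]{DR16}}]\label{thm:DR}
If $f$ is Lipschitz on $X$, then so is $P(f)$, with Lipschitz constant bounded in terms of $(X,\omega_0)$ and $\|f\|_{C^{0,1}}$.
\end{theorem}

\section{The boundary slope on parallel domains}\label{sec:slope}

Write $r_t=t-\rho$ and $r_t^+=\max(r_t,0)$. We first bound the envelopes, then compare their difference quotients at different boundary points, and finally show that these quotients converge.

\subsection{A barrier and the Lipschitz bound}

\begin{lemma}[Slab barrier]\label{lem:barrier}
For every $\phi\in C^2(X)$ there is $K>0$ with the following property. Let $t\in I$, $0<\delta\le\tau$ and $v\in\PSH(X,\omega_0)$. If $v\le0$ on $\Sigma_t$ and $v\le\delta\phi$ on $\Sigma_{t-\delta}$, then
\[
v\le r_t\phi+Kr_t(\delta-r_t)\qquad\text{on }\{0\le r_t\le\delta\}.
\]
\end{lemma}

\begin{proof}
Put $r=r_t$. On the slab, \eqref{eq:tau} gives $\Delta\bigl(r(\delta-r)\bigr)=(\delta-2r)\Delta r-2\le-1$, while $\Delta(r\phi)\le C\|\phi\|_{C^2}$. With $K=2n+C\|\phi\|_{C^2}$, the right-hand side of the claimed inequality has Laplacian at most $-2n\le\Delta v$. The inequality holds on both faces of the slab, so the maximum principle applies.
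\end{proof}

\begin{proposition}\label{prop:lip}
There is $L>0$ such that, for $s,t\in I$,
\[
0\le u_t\le Lr_t^+,\qquad |u_t-u_s|\le L|t-s|,
\]
and the functions $u_t$ are uniformly Lipschitz on $X$.
\end{proposition}

\begin{proof}
A competitor $v$ for $u_t$ is nonpositive on $\Omega_\tau$, which has positive volume. By (P1), $v\le M$ for a uniform $M>0$. Lemma~\ref{lem:barrier} with $\delta=\tau$ and $\phi=M/\tau$ gives $v\le Lr_t$ on $\{0\le r_t\le\tau\}$, where $L=M/\tau+K\tau$. The same bound holds on $\{r_t\ge\tau\}$ because $v\le M$. So the competitors are exactly the $\omega_0$-psh functions below $Lr_t^+$, and $u_t=P(Lr_t^+)$. The assertions follow from Theorem~\ref{thm:DR}, the contraction property of $P$, and the fact that $0$ is a competitor.
\end{proof}

Gluing by (P2) now gives the comparison rule used below:
\begin{itemize}
\item[(M)] If $w$ is $\omega_0$-psh on an open set $G$, with $\limsup w\le u_t$ on $\partial G$ and $w\le0$ on $G\cap\Omega_t$, then $w\le u_t$ on $G$.
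\end{itemize}
Indeed, the glued function is a competitor for $u_t$. In particular $u_t$ is maximal in $U_t$, so $\omega_{u_t}^n=0$ there.

\subsection{Comparison by complex affine maps}

For $y\in S$ and $0<\delta\le\tau$, put $Q_\delta(y)=u_{\rho(y)}(y_\delta)/\delta$. Then $0\le Q_\delta\le L$.

\begin{lemma}[Affine comparison]\label{lem:affine}
The functions $Q_\delta$ are Lipschitz on $S$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
Let $y\in\Sigma_s$ and $y'\in\Sigma_t$ with $s,t\in I$, and put $h=\dist(y,y')$, so that $|t-s|\le Ch$. By symmetry it suffices to prove
\begin{equation}\label{eq:goal}
u_t(y'_\delta)\le u_s(y_\delta)+Ch\delta .
\end{equation}
If $h$ or $\delta$ exceeds a fixed positive number, this follows from Proposition~\ref{prop:lip}. We therefore take both to be small.

\smallskip
\noindent\textbf{Step 1. The affine map.}
Use holomorphic coordinates $z$ centred at $y$, defined for $|z|<2$ and obtained by translation from a fixed finite atlas. Let $B=\{|z|<1\}$. The complex linear forms $\ell=\partial\rho(y)$ and $\ell'=\partial\rho(y')$ satisfy $|\ell-\ell'|\le Ch$ and $|\ell'|\ge C^{-1}$. Choose $\xi\in\mathbb C^n$ with $\ell'(\xi)=1$ and $|\xi|\le C$, and set
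\[
Az=z+(\ell-\ell')(z)\,\xi,\qquad \Theta(z)=y'+Az .
\]
Then $\ell'\circ A=\ell$ and $\|A-\mathrm{Id}\|\le Ch$. Hence $r_t\circ\Theta-r_s$ vanishes at $0$ together with its differential. Its second derivatives are $O(h)$, because $\rho\in C^{2,1}$. Thus, on $\overline B$,
\[
|r_t\circ\Theta-r_s|\le Ch|z|^2,\qquad |\Theta(z)-z|\le Ch,\qquad \Theta^*\omega_0\le(1+Ch)\,\omega_0 .
\]
By Proposition~\ref{prop:lip}, the first two bounds give a constant $C_1$ such that
\begin{equation}\label{eq:faces}
u_t\circ\Theta\le C_1h|z|^2\quad\text{on }\overline B\cap\Omega_s,\qquad
u_t\circ\Theta\le u_s+C_1h\quad\text{on }\overline B.
\end{equation}

\noindent\textbf{Step 2. The competitor.}
For a constant $C_2$ and $h\le1/C_2$, consider
\[
w=(1-C_2h)\,u_t\circ\Theta-C_1h|z|^2 .
\]
Since $\Theta$ is holomorphic,
\[
\ddc w\ge-(1-C_2h)(1+Ch)\,\omega_0-C_1h\,\ddc|z|^2\ge-\omega_0
\]
once $C_2$ is fixed large enough. By \eqref{eq:faces} and $u_t\ge0$, we have $w\le0$ on $B\cap\Omega_s$ and $w\le u_s$ on $\partial B$. So $w\le u_s$ on $B$, by (M).

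\smallskip
\noindent\textbf{Step 3. Evaluation on the normal.}
Take $z=y_\delta$. Then $|z|\le C\delta$, and $u_t(\Theta(z))\le C\delta$ because $u_t(\Theta(0))=0$. The inequality $w\le u_s$ therefore gives
\[
u_t(\Theta(y_\delta))\le u_s(y_\delta)+Ch\delta .
\]
Since $\nabla\rho$ and its flow are Lipschitz, and $y=0$ in our coordinates,
\[
|\Theta(y_\delta)-y'_\delta|\le|(A-\mathrm{Id})y_\delta|+\int_0^\delta|\nabla\rho(y_\eta)-\nabla\rho(y'_\eta)|\,d\eta\le Ch\delta .
\]
The Lipschitz bound for $u_t$ now yields \eqref{eq:goal}.
\end{proof}

\subsection{Existence of the slope}

\begin{proof}[Proof of Theorem~\ref{main:slope}]
By Lemma~\ref{lem:affine} and the Arzel\`a--Ascoli theorem, it suffices to show that $Q_\delta$ has only one uniform cluster point as $\delta\downarrow0$. Let $q=\lim Q_{\delta_j}$ and $\tilde q$ be two of them, and take $\phi\in C^\infty(X)$ with $\phi>q$ on $S$. For large $j$ we have $u_t\le\delta_j\phi$ on $\Sigma_{t-\delta_j}$ for every $t\in I$. Lemma~\ref{lem:barrier} gives
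\[
Q_\delta(y)\le\phi(y_\delta)+K\delta_j\qquad(y\in S,\ 0<\delta\le\delta_j),
\]
with $K$ independent of $j$. Hence $\tilde q\le\phi+K\delta_j$. Letting $j\to\infty$ and then $\phi\to q$ gives $\tilde q\le q$. By symmetry, $\tilde q=q$.
\end{proof}

\section{Traces and boundary mass}\label{sec:flux}

In this section $t\in I$ is fixed, and we write $u=u_t$ and $r=r_t$. The function $r^+$ is continuous and quasi-psh, being the maximum of two $C^2$ functions.

\subsection{The trace as a boundary mass}

\begin{lemma}\label{lem:trace}
For $T\in\mathcal T$, the trace of $\dc\rho\wedge T$ exists and equals $(\ddc r^+\wedge T)\res\Sigma_t$.
\end{lemma}

\begin{proof}
Choose smooth convex functions $\chi_j$ with $\chi_j=0$ on $(-\infty,0]$ and $\chi_j'=1$ on $[1/j,\infty)$. Then $\chi_j(r)\to r^+$ uniformly, and $\chi_j'(r)\to\mathbf 1_{U_t}$ boundedly. As $T$ is closed, for $\varphi\in C^\infty(X)$ we obtain
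\[
\int_X\varphi\,\ddc r^+\wedge T=-\lim_j\int_X\chi_j'(r)\,d\varphi\wedge\dc r\wedge T=\int_{U_t}d\varphi\wedge\dc\rho\wedge T.
\]
The measure $\ddc r^+\wedge T$ equals $-\ddc\rho\wedge T$ on $U_t$ and vanishes off $\overline{U_t}$. Moving its part on $U_t$ to the right-hand side gives \eqref{eq:GG}.
\end{proof}

\subsection{Replacing the envelope by its slope}

\begin{lemma}\label{lem:replace}
For $T\in\mathcal T$,
\[
(\ddc u\wedge T)\res\Sigma_t=q\,(\ddc r^+\wedge T)\res\Sigma_t .
\]
If $T$ is positive, then $(\ddc r^+\wedge T)\res\Sigma_t\ge0$.
\end{lemma}

\begin{proof}
By linearity we may assume that $T$ is positive. Let $a\le b$ be continuous $C\omega_0$-psh functions on an open set $W$, with $a=b$ on $\Sigma_t\cap W$. We claim that
\begin{equation}\label{eq:mono}
\ddc a\wedge T\le\ddc b\wedge T\qquad\text{as measures on }\Sigma_t\cap W.
\end{equation}
The function $b_\varepsilon=\max(a+\varepsilon,b)$ equals $a+\varepsilon$ near $\Sigma_t\cap W$ and tends uniformly to $b$ as $\varepsilon\downarrow0$. Under weak convergence of positive measures, the mass of a compact set is upper semicontinuous. So for compact $E\subset\Sigma_t\cap W$,
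\[
\int_E(C\omega_0+\ddc a)\wedge T=\lim_{\varepsilon\downarrow0}\int_E(C\omega_0+\ddc b_\varepsilon)\wedge T\le\int_E(C\omega_0+\ddc b)\wedge T,
\]
which proves \eqref{eq:mono}.

Let $\mu$ and $\lambda$ be the restrictions to $\Sigma_t$ of $\ddc u\wedge T$ and $\ddc r^+\wedge T$. Applying \eqref{eq:mono} to $0\le r^+$ gives $\lambda\ge0$. Now fix $\varepsilon>0$ and $y\in\Sigma_t$. By Theorem~\ref{main:slope}, on a small neighbourhood of $y$ we have
\[
\max(q(y)-\varepsilon,0)\,r^+\le u\le(q(y)+\varepsilon)\,r^+,\qquad\text{and }\ |q-q(y)|\le\varepsilon\ \text{ on }\Sigma_t.
\]
Then \eqref{eq:mono} gives $-2\varepsilon\lambda\le\mu-q\lambda\le2\varepsilon\lambda$ near $y$. As $y$ and $\varepsilon$ are arbitrary, $\mu=q\lambda$.
\end{proof}

\subsection{Explicit densities}

\begin{proof}[Proof of Theorem~\ref{main:trace}]
By Lemmas~\ref{lem:trace} and~\ref{lem:replace}, the trace $\sigma_{p,t}$ exists and
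\[
\sigma_{p,t}=\bigl(\ddc r^+\wedge\omega_u^p\wedge\omega_0^{n-1-p}\bigr)\res\Sigma_t\ge0 .
\]
Expand $\omega_u^p$ binomially. Using the symmetry of the products, apply Lemma~\ref{lem:replace} to one factor $\ddc u$ at a time, and then Lemma~\ref{lem:trace}. This gives
\begin{align*}
\bigl(\ddc r^+\wedge(\ddc u)^j\wedge\omega_0^{n-1-j}\bigr)\res\Sigma_t
&=q^j\bigl((\ddc r^+)^{j+1}\wedge\omega_0^{n-1-j}\bigr)\res\Sigma_t\\
&=q^j\,\Tr_{\Sigma_t}\bigl(\dc\rho\wedge(\ddc r^+)^j\wedge\omega_0^{n-1-j}\bigr).
\end{align*}
On $U_t$ the last current is the Lipschitz form $\dc\rho\wedge(-\ddc\rho)^j\wedge\omega_0^{n-1-j}$. By Stokes' theorem, its trace is its pullback to $\Sigma_t=\partial U_t$. Summing over $j$, we find that $\sigma_{p,t}$ is the pullback of $\dc\rho\wedge(\omega_0-q\,\ddc\rho)^p\wedge\omega_0^{n-1-p}$, that is, $\sigma_{p,t}=a_p\,dS_t$.

Next, $m_{0,t}=0$, and the same two lemmas give
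\[
m_{p+1,t}-m_{p,t}=\bigl(\ddc u\wedge\omega_u^p\wedge\omega_0^{n-1-p}\bigr)\res\Sigma_t=q\,\sigma_{p,t}.
\]
Finally, the $a_p$ are bounded and nonnegative, and $a_0=(n-1)!/2$ because $|\nabla\rho|=1$. So $d\sigma^{\mathrm{tot}}_{\rho,t}=V^{-1}\sum_p(p+1)a_p\,dS_t$ is uniformly comparable to $dS_t$.
\end{proof}

\section{Variation of the energy}\label{sec:var}

Fix $s\in[-\tau,\tau)$, and let $t=s+h$ with $h\downarrow0$.

\subsection{Limits of the mixed measures}

\begin{proof}[Proof of Theorem~\ref{main:mixed}]
By Theorem~\ref{main:trace} and \eqref{eq:levels}, $m_{k,t}\rightharpoonup m_{k,s}$. Put $R_t=\{s<\rho<t\}$ and $\lambda_t=\omega_{u_t}^k\wedge\omega_0^{n-k}$. On the open set $\{\rho>s\}$ we have $u_s=0$, so $\mu^k_{s,t}=\lambda_t$ there. Since $u_t\to u_s$ uniformly, $\lambda_t\rightharpoonup\lambda_s$. For each $\eta>0$, upper semicontinuity on compact sets gives
\[
\limsup_{t\downarrow s}\bigl(\lambda_t(R_t)+m_{k,t}(\Sigma_t)\bigr)\le\lambda_s(\{s\le\rho\le s+\eta\}).
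\]
As $\eta\downarrow0$, the right-hand side tends to $m_{k,s}(\Sigma_s)=\lim m_{k,t}(\Sigma_t)$. Hence $\mu^k_{s,t}(R_t)=\lambda_t(R_t)\to0$.

Now decompose
\[
\mu^k_{s,t}=\mu^k_{s,t}\res\overline{U_s}+\mu^k_{s,t}\res R_t+m_{k,t}+\omega_0^n\res\{\rho>t\}.
\]
The left-hand side tends weakly to $\omega_{u_s}^n$. This measure vanishes on $U_s$, so it equals $m_{n,s}+\omega_0^n\res\{\rho>s\}$. It follows that
\[
\mu^k_{s,t}\res\overline{U_s}\rightharpoonup m_{n,s}-m_{k,s}=q\sum_{p=k}^{n-1}\sigma_{p,s}.\qedhere
\]
\end{proof}

\subsection{The increment of the envelope}

\begin{lemma}\label{lem:increment}
Let $\phi_\pm\in C^\infty(X)$ satisfy $\phi_-<q<\phi_+$ on $\Sigma_s$, and choose $K$ with $-K\omega_0\le\ddc\phi_\pm\le K\omega_0$. For all small $h>0$,
\[
\phi_--Ku_s\le\frac{u_t-u_s}{h}\le\phi_++Ku_t\qquad\text{on }\overline{U_s}.
\]
\end{lemma}

\begin{proof}
Every point of $\Sigma_s$ has the form $y_h$ with $y\in\Sigma_t$. So Theorem~\ref{main:slope} gives $h\phi_-\le u_t\le h\phi_+$ on $\Sigma_s$ for small $h$. If also $Kh\le1$, the functions
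\[
(1-Kh)u_s+h\phi_-\qquad\text{and}\qquad(1-Kh)u_t-h\phi_+
\]
are $\omega_0$-psh. On $\Sigma_s$, the first is at most $u_t$ and the second is at most $0=u_s$. By (M) with $G=U_s$, the same two inequalities hold on $\overline{U_s}$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{main:hadamard}]
By Theorems~\ref{main:slope} and~\ref{main:trace}, the right-hand side of the formula is
\[
F(t)=\frac1{(n+1)V}\int_{\Sigma_t}q^2\sum_{p=0}^{n-1}(p+1)\,a_p\,dS_t ,
\]
which is Lipschitz on $I$ by \eqref{eq:levels}.

The quotient $(u_t-u_s)/h$ is bounded by $L$ and vanishes on $\Omega_t$. By the first part of Theorem~\ref{main:mixed}, its integral against $\mu^k_{s,t}$ over $X\setminus\overline{U_s}$ tends to $0$. On $\overline{U_s}$ we integrate the bounds of Lemma~\ref{lem:increment} and use the second part of Theorem~\ref{main:mixed}. The terms $Ku_s$ and $Ku_t$ disappear in the limit, since $u_t\to u_s$ uniformly and the limit measure is carried by $\Sigma_s$, where $u_s=0$. Letting $\phi_\pm\to q$ uniformly on $\Sigma_s$, we obtain
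\[
\lim_{h\downarrow0}\int_X\frac{u_t-u_s}{h}\,d\mu^k_{s,t}=\sum_{p=k}^{n-1}\int_{\Sigma_s}q^2\,d\sigma_{p,s}.
\]
Sum over $0\le k\le n$ and use (P4). This shows that $e$ has right derivative $F(s)$ at every $s\in[-\tau,\tau)$. By (P4) and Proposition~\ref{prop:lip}, $e$ is Lipschitz, so
\[
e(t)-e(s)=\int_s^tF(\eta)\,d\eta\qquad(s,t\in I).
\]
Hence $e\in C^{1,1}(I)$ and $e'=F$, with one-sided derivatives at the endpoints. The assertions about $d\sigma^{\mathrm{tot}}_{\rho,t}$ are part of Theorem~\ref{main:trace}.
\end{proof}

\subsection{Example: a pseudoconcave domain}

On $\mathbb P^n$, take $\omega_0=\ddc\log(1+|z|^2)$ and $x=\log|z|^2$. Let $U$ be the complement of the ball $\{x\le x_0\}\subset\mathbb C^n$. For $n\ge2$ its boundary is strongly pseudoconcave. Put $g(x)=e^x/(1+e^x)$ and $b=g(x_0)$. On $U$ the envelope is $u=\int_{x_0}^x(1-g)$, and $\omega_u=\ddc x$ there. Radial integration by parts gives
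\[
e(0)=\frac1{n+1}\sum_{k=0}^n\int_{x_0}^\infty(1-g)(1-g^k)\,dx .
\]
Let $\kappa=|\nabla x|$ on $\Sigma$. The parallel deformation moves $x_0$ with velocity $-\kappa$, so
\[
e'(0)=\frac{\kappa(1-b)}{n+1}\sum_{k=0}^n(1-b^k)=\frac{\kappa(1-b)^2}{n+1}\sum_{p=0}^{n-1}(p+1)\,b^{n-1-p}.
\]
On the other hand, $q=\kappa(1-b)$. On the complex tangent spaces of $\Sigma$ we have $\omega_0=b\,\ddc x$ and $\omega_0-q\,\ddc\rho=\ddc x$, so $\sigma_{p,0}$ has mass $Vb^{n-1-p}/\kappa$. Theorem~\ref{main:hadamard} gives the same value of $e'(0)$.

\appendix
\section{The Lipschitz bound for envelopes}\label{app}

For completeness we recall the proof of Theorem~\ref{thm:DR}. As in \cite{DR16}, it combines Berman's approximation with B{\l}ocki's gradient computation \cite{Bl09}.

By the contraction property of $P$, we may take $f$ smooth. For $\beta>0$, the Aubin--Yau theorem gives a smooth $\psi$ with $\omega_\psi>0$ and $\omega_\psi^n=e^{\beta(\psi-f)}\omega_0^n$. These functions converge uniformly to $P(f)$ as $\beta\to\infty$ \cite[Theorem~1.1]{Be19}. Evaluating the equation at the extrema of $\psi$ gives $\osc\psi\le\osc f$.

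Let $A>0$ bound the norm of the curvature tensor of $\omega_0$, and put $N=|\partial\psi|^2$. We may assume that $\psi$ is nonconstant. At a maximum point of $H=\log N-A\psi$, take normal coordinates in which $\omega_\psi$ is diagonal, with eigenvalues $\lambda_p=1+\psi_{p\bar p}$. There $N_p=AN\psi_p$, that is, $\sum_j\psi_{jp}\psi_{\bar j}=(AN-\psi_{p\bar p})\psi_p$. The Cauchy--Schwarz inequality and $\psi_{p\bar p}\le\lambda_p$ give
\[
\frac1N\sum_j|\psi_{jp}|^2-\frac{|N_p|^2}{N^2}\ge-2A\lambda_p\frac{|\psi_p|^2}{N}.
\]
Differentiating $N$ twice and the equation once, we also have
\[
N_{p\bar p}\ge-AN+2\operatorname{Re}\sum_j\psi_{jp\bar p}\psi_{\bar j}+\sum_j|\psi_{jp}|^2,\qquad
\sum_p\frac{\psi_{jp\bar p}}{\lambda_p}=\beta(\psi_j-f_j).
\]
Together with $\sum_p\psi_{p\bar p}/\lambda_p=n-\sum_p1/\lambda_p$, these yield
\[
0\ge\sum_p\frac{H_{p\bar p}}{\lambda_p}\ge2\beta\Bigl(1-\frac{|\partial f|}{|\partial\psi|}\Bigr)-(n+2)A .
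\]
For $\beta\ge(n+2)A$ it follows that $|\partial\psi|\le2|\partial f|$ at this point. Hence $\sup|\partial\psi|\le2e^{A\osc f/2}\sup|\partial f|$, and the bound passes to $P(f)$.\qed

\end{document}
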